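\documentclass[12pt,a4paper]{article}
\usepackage[british]{babel}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cQ}{\mathcal{Q}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Asymptotic ergodicity of Boltzmann's billiard\\ at low energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Boltzmann's billiard, in which a particle moves in the potential $V(r)=-\alpha/r-\beta/r^2$ and is reflected by a straight wall at distance $L$ from the centre. For a strong centrifugal term, $\beta\le-2\alpha L<0$, we prove that at every sufficiently low energy the system has an ergodic component with positive metric entropy. The Liouville measure of this component tends to one as the energy tends to its minimum. Along a sequence of energies it coexists with elliptic islands.
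\end{abstract}

\section{Introduction}

In 1868 Boltzmann \cite{Bo} proposed a mechanical example of what became the ergodic hypothesis. A particle moves in the plane under the potential
\begin{equation}
V(z)=-\frac{\alpha}{|z|}-\frac{\beta}{|z|^2}
\end{equation}
and is reflected elastically by a straight wall at distance $L>0$ from the centre. In his model $\alpha>0$ and $\beta<0$, so that Newtonian attraction is corrected by a centrifugal force. He asserted that the reflections make the motion ergodic on the surfaces of negative energy.

The assertion fails for $\beta=0$, where Gallavotti and Jauslin \cite{GJ} found a second first integral (see also \cite{Zh,JZ}). Felder \cite{Fe} showed that KAM theory applies for small $|\beta|$, and observed that only a large centrifugal term could lead to ergodicity. Plum, Takeuchi and Zhao \cite{PTZ} found numerically parameters at which the system appears to be ergodic, and recorded as open whether it ever is. De Blasi, Takeuchi and Terracini \cite{DTT} constructed a symbolic dynamics for small $\beta>0$ and positive energy, and left open whether their chaotic set has positive measure. To our knowledge, positive metric entropy, or an ergodic component of positive measure, has not been established for any value of the parameters.

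We prove that, for a strong centrifugal term, Boltzmann's assertion is correct up to a set whose measure vanishes in the low energy limit. If $\alpha>0>\beta$, the potential attains its minimum $h_0=-\alpha^2/(4|\beta|)$ on the circle of radius $r_0=2|\beta|/\alpha$. For $h_0<h<0$ the energy surface is compact, and we denote by $\mu_h$ its normalised Liouville measure.

\begin{theorem}\label{thm:main}
Let $\alpha,L>0$ and $\beta\le-2\alpha L$, and let the particle move on either side of the wall. For every $h>h_0$ sufficiently close to $h_0$, the energy surface contains a measurable invariant set $\mathcal E_h$ such that:
\begin{enumerate}
\item the billiard flow on $\mathcal E_h$ is ergodic and has positive metric entropy with respect to $\mu_h$;
\item $\mu_h(\mathcal E_h)\to1$ as $h\to h_0$;
\item the billiard map is ergodic on the set of collisions lying in $\mathcal E_h$, and the normalised measure of this set also tends to $1$.
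\end{enumerate}
\end{theorem}

\noindent By Birkhoff's theorem, time averages then approach microcanonical averages.

\begin{cor}
For every bounded measurable function $F$ on the energy surface and almost every trajectory in $\mathcal E_h$, the time average of $F$ differs from $\int F\,d\mu_h$ by at most $2(1-\mu_h(\mathcal E_h))\sup|F|$.
\end{cor}

\noindent The exceptional set cannot be removed.

\begin{theorem}\label{thm:islands}
Under the same assumptions there are energies $h_j\to h_0$ at which the billiard has a stable elliptic periodic orbit, and hence is not ergodic.
\end{theorem}

At low energy the particle runs back and forth in a thin channel. One crossing of the channel is described by a scattering map followed by a very strong twist. The composition resembles the standard map at large parameter: it is strongly expanding on most of the phase space, but has critical curves near which expanding and contracting directions are exchanged. For the standard map, positive metric entropy was obtained only recently, by OpenAI \cite{OA}; Slijep\v{c}evi\'c \cite{Sl} then proved a quantitative version.

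We take our general scheme from these two papers. One measures the deficit from maximal growth, shows that cancellations are rare by matching scales in the past and in the future, and uses the approximate independence of the two sides of a rapidly expanding orbit segment. Their results concern one particular smooth map, and none is used below. Our scattering map has grazing singularities and unboundedly many collisions, and its non-degeneracy requires a transcendence argument. We also replace their balance across scales by a short argument based on the times that are bad in \emph{both} directions. The same construction identifies a single ergodic component.

Section \ref{sec:map} introduces the crossing map. Section \ref{sec:canc} proves that cancellations are rare, and Section \ref{sec:stable} constructs stable and unstable curves. The theorems are proved in Section \ref{sec:proof}, and Section \ref{sec:concl} discusses what remains open. Appendix \ref{sec:app} contains a general lemma on porous sets.

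\section{The crossing map}\label{sec:map}

We choose units in which $V=-1/r+1/(2r^2)$. Then $r_0=1$, and we write $h=-(1-\eps^2)/2$. In suitable polar coordinates the table is $\{r\cos\theta\ge L\}$, where now $0<|L|\le1/4$, and $L<0$ describes the side containing the centre. We put
\[
\Theta=\arccos L,\qquad \kappa=\cot\Theta,\qquad M=1/\eps .
\]
Throughout, $\eps$ is small. The positive constants $c,C$ do not depend on $\eps$, and $o(1)$ refers to $\eps\to0$, uniformly in the orbit and in the times involved.

\subsection{Scattering and twist}

With $\nu=(1+p_\theta^2)^{1/2}$, set
\[
v=\frac{p_\theta}{\eps\nu},\qquad \eta=\frac{p_r}{\eps},\qquad \xi=\frac{\nu}{\eps}\Big(1-\frac1r-\eps^2v^2\Big),\qquad s=\frac{\theta-\Theta}{\eps}.
\]
The energy relation and the equations of motion become
\begin{equation}
\xi^2+\eta^2+v^2=1,\qquad (\dot s,\dot\xi,\dot\eta,\dot v)=\nu r^{-2}\,(v,\eta,-\xi,0).
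\end{equation}
The channel has two ends, $\theta\approx\pm\Theta$, which we identify by the symmetry $\theta\mapsto-\theta$. In the \emph{end zone} $s\ge-2$ the table is $\{y\ge0\}$, where $y=(\cos\theta-L/r)/(\eps\sin\Theta)$. There the flow, the function $y$ and the reflection law depend analytically on $\eps$ up to $\eps=0$. At $\eps=0$ we have $\nu r^{-2}=1$ and $y=\kappa\xi-s$.

Write $\xi=A\cos\psi$ and $\eta=-A\sin\psi$, with $A=\sqrt{1-v^2}$. The quantities
\[
\phi=\psi-\frac sv \pmod{2\pi},\qquad I=\frac{\nu-1}{\nu_1-1}=v^2(1+O(\eps^2)),\qquad \nu_1=(1-\eps^2)^{-1/2},
\]
are constant along a free flight. They identify both the flights entering the end zone and those leaving it with $X=(\R/2\pi\Z)\times(0,1)$. The radial action is $\nu_1-\nu$, and the free flow from one section $\theta=\mathrm{const}$ to another rotates $\psi$. Hence the symplectic form on such sections is a constant multiple of $d\phi\wedge dI$. Let $m=d\phi\,dI/2\pi$.

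\begin{defi}
An incoming flight $x\in X$ is \emph{regular} if its trajectory meets the wall finitely many times, always transversally, and then leaves the end zone along a flight with $0<|v|<1$. We denote this flight by $S(x)=(Q(x),P(x))$. The \emph{crossing map} is
\[
f=T\circ S,\qquad T(\phi,I)=(\phi+M\Omega(I),I),\qquad \Omega=2\Theta/|v| .
\]
\end{defi}

Thus $f(x)$ is the flight arriving at the other end. On the open set of regular points, $S$ and $f$ are analytic and symplectic. Let $R(\phi,I)=(-\phi,I)$. Time reversal gives $S^{-1}=RSR$, so $\iota=RS$ is an involution preserving $m$, with
\[
\iota f\iota=f^{-1},\qquad I\circ\iota=P .
\]
A subscript $0$ refers to $\eps=0$. On a complex neighbourhood of any compact set of regular points of $S_0$ we have $S\to S_0$ uniformly. Likewise $\Omega\to\Omega_0=2\Theta/\sqrt I$.

The singularities will be controlled by a single function.

\begin{defi}
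Let $\rho(x)$ be the supremum of the radii $\rho\le1/2$ with the following property: the real ball of radius $\rho$ about $x$ consists of regular points, and $S$, $\eps f$, $\eps T$ extend holomorphically to the complex ball, with first and second derivatives of norm at most $1/\rho$. The \emph{cost} of $x$ is
\[
w(x)=-\log_M\big(\rho(x)\rho(\iota x)\big),
\]
with $w=\infty$ at points that are not regular.
\end{defi}

We have $w\circ\iota=w\ge\log_M4$. On the complex ball of radius $M^{-w(x)}$ about $x$,
\begin{equation}\label{eq:bounds}
\|DS\|\le M^{w(x)},\qquad \|Df\|,\ \|D^2f\|\le M^{1+w(x)} .
\end{equation}
Since $\rho$ is $1$-Lipschitz, for real $\tilde x$ we also have
\begin{equation}\label{eq:wcont}
|\tilde x-x|\le M^{-w(x)}/2\quad\Longrightarrow\quad w(\tilde x)\le w(x)+\log_M4\le2w(x).
\end{equation}

\begin{lemma}\label{lem:cost}
Almost every point is regular, also for $\eps=0$, and $\int w\,dm=O(1/\log M)$. Moreover $w=O(1/\log M)$ on every compact set of regular points of $S_0$.
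\end{lemma}

\begin{proof}
The last claim follows from the convergence $S\to S_0$.

The function $\varpi=y+|\dot y|$ is uniformly Lipschitz along trajectories, because $\dot y$ only changes sign at a collision. The set $\{\varpi\le\varrho\}$ has volume $O(\varrho^2)$, because $y$ and $\dot y=\kappa\eta-v+O(\eps)$ are independent along their common zero set. While $\varpi\ge\varrho$, collisions are separated by a time at least $c\varrho$. A trajectory on which $\varpi$ drops to a small value $\varrho$ has previously spent a time at least $c\varrho$ in $\{\varpi\le2\varrho\}$.

Let $\varpi_*(x)$ be the infimum of $\min(\varpi,1)$ along the trajectory of $x$, and $\mathcal T(x)$ the time it spends in the end zone. The flow preserves a volume with density bounded above and below, whose flux through $s=-2$ is proportional to $m$. Therefore
\[
m(\varpi_*\le\varrho)\le C\varrho,\qquad \int\mathcal T\,dm\le C,
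\]
and almost every point is regular. The flux through the wall has bounded density, so the values $\dot y_i$ at the collisions of $x$ satisfy $\int\sum_i\log(C/|\dot y_i|)\,dm\le C$.

Near a regular point, $S$ is a composition of maps of three kinds: the two changes of coordinates at $s=-2$; free flows for times at most $1$; and, for each collision, the projection onto the wall along the flow followed by the reflection. By the implicit function theorem each factor is holomorphic, with first and second derivatives bounded by $1/\rho_i$, on a ball of radius $\rho_i$. For the three kinds we may take $\rho_i$ equal to $c(I(1-I)P(1-P))^C$, $c$ and $c|\dot y_i|^C$, respectively.

On the ball of radius $(\varpi_*\prod_i\rho_i)^C$ the composition is then defined, and its derivatives are bounded by the inverse of this radius. Real trajectories from this ball stay so close to that of $x$, compared with $\varpi_*$, that they meet the wall only at the corresponding collisions. The derivatives of $\Omega$ are bounded by powers of $1/I$. Hence
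\[
\log\frac1\rho\le C\Big(1+\mathcal T+\sum_i\log\frac C{|\dot y_i|}+\log\frac1{\varpi_*I(1-I)P(1-P)}\Big),
\]
and the right-hand side has bounded integral.
\end{proof}

\subsection{The limit system}

At $\eps=0$ a collision occurs at a state $Z=(\xi,\eta,v)\in S^2$ with $v>\kappa\eta$. It replaces $Z$ by $\mathsf RZ$, where $\mathsf R$ is the orthogonal reflection in the plane $v=\kappa\eta$. This strictly decreases $v$. The new value is $-v'$, where
\begin{equation}\label{eq:single}
v'=\mathsf av+\mathsf bA\sin\psi,\qquad \mathsf a=\frac{1-\kappa^2}{1+\kappa^2},\qquad \mathsf b=\frac{2\kappa}{1+\kappa^2}.
\end{equation}
The flight arriving at $Z$ has
\begin{equation}\label{eq:kepler}
\phi=\psi-\zeta\cos\psi,\qquad \zeta=\kappa A/v .
\end{equation}

A regular point of $S_0$ is \emph{non-critical} if $\partial_\phi P_0\ne0$. To study such points we use the following result.

\begin{theorem}[Ax \cite{Ax}]
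If $y_1,\dots,y_n$, $n\ge1$, are analytic functions on an interval, linearly independent over $\Q$ modulo constants, then $\C(y_1,\dots,y_n,e^{y_1},\dots,e^{y_n})$ has transcendence degree at least $n+1$ over $\C$.
\end{theorem}

\begin{lemma}\label{lem:noncrit}
Almost every point is non-critical.
\end{lemma}

\begin{proof}
Consider a connected open set of states $Z$ that begin a sequence of $k$ transversal collisions, with analytic flight times $\tau_1,\dots,\tau_{k-1}>0$. Let $U(\tau)$ be the free flow on $S^2$, a rotation about the unit vector $\mathbf v_0$ of the $v$-axis. The value of $v$ after the $j$-th collision is $\langle\mathbf v_j,Z\rangle$, where
\[
\mathbf v_j=\mathsf R\,U(-\tau_1)\,\mathsf R\cdots U(-\tau_{j-1})\,\mathsf R\,\mathbf v_0 .
\]
Shrinking the set, we assume that these values do not vanish. Since the $j$-th flight begins and ends on the wall,
\begin{equation}\label{eq:tau}
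\tau_j=\langle\mathbf n_j,Z\rangle/\langle\mathbf v_j,Z\rangle .
\end{equation}
Here $\mathbf n_j$ is the pull-back of $\kappa(\cos\tau_j-1,\sin\tau_j,0)$, so it is non-zero and orthogonal to $\mathbf v_j$. The vectors $\mathbf v_j,\mathbf n_j$ are Laurent polynomials in $z=(e^{i\tau_1},\dots,e^{i\tau_{k-1}})$.

Let $Z$ run over an arc of a circle $\Gamma\subset S^2$, and let $n$ be the rank over $\Q$ of the $\tau_j$ on this arc, modulo constants. Then $z$ stays in a coset $\mathbb T$ of an $n$-dimensional subtorus of $(\C^*)^{k-1}$. By \eqref{eq:tau} the field $\C(Z,z)$ contains the $\tau_j$, so its transcendence degree is at least $n+1$ (trivially if $n=0$). The curve $(Z,z)$ is therefore Zariski dense in $\Gamma_\C\times\mathbb T$. Thus \emph{every algebraic relation between $Z$ and $z$ that holds on the arc remains true if $z$ is frozen at one of its values and $Z$ moves on $\Gamma$}.

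We claim that $\mathbf v_k$ is not identically parallel to $\mathbf v_0$. This is clear for $k=1$, since $\mathsf b\ne0$. Let $k\ge2$. By induction, applied to shorter sequences of collisions, $\mathbf v_1,\dots,\mathbf v_{k-1}$ are pairwise non-parallel at a generic point $Z^*$. Suppose that $\sum q_j\tau_j$ is constant, with $q_j\in\Q$. Freezing $z$ at $Z^*$ on every great circle through $Z^*$, we find that
\[
\sum_jq_j\,\frac{\langle\mathbf n_j(Z^*),Z\rangle}{\langle\mathbf v_j(Z^*),Z\rangle}
\]
is constant on $S^2$. The fractions have distinct poles, so all $q_j$ vanish. There are only countably many rational combinations, so the $\tau_j$ remain independent on a generic arc, and for this arc $\mathbb T=(\C^*)^{k-1}$. If the claim failed, $\mathbf v_k$ would be parallel to $\mathbf v_0$ for all values of the $\tau_j$. But it describes a non-trivial circle as $\tau_{k-1}$ varies. This proves the claim.

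Finally, suppose that $\partial_\phi P_0$ vanishes on an open set. Then $\langle\mathbf v_k,Z\rangle$ is constant on arcs of the circles $v=\mathrm{const}$. Freezing $z$ shows that $\mathbf v_k$ is parallel to $\mathbf v_0$ on an open set, a contradiction. Since $P_0$ is analytic on the regular set, the lemma follows.
\end{proof}

If $|v|>|L|$, then $|v|>|\kappa|A$ and $y$ is strictly monotone along the flight. Hence every $Z$ with $|L|<v,v'<1$ is the only collision of a regular point. Let $X_1$ be the set of these points for which, in addition, $\xi\ne0$ and $v,v'\ne\mathsf a$. It is open, $\iota_0$-invariant and non-critical.

On $X_1$ we have $m=\pi^{-1}(v-\kappa\eta)\,dv\,d\psi$. This expression gives mass $(1-L^2)^{-1/2}$ to the hemisphere $v>\kappa\eta$. It gives mass $1-L^2$ to $\{v>|L|\}$ and, by time reversal, to $\{v'>|L|\}$. Since $|L|\le1/4$,
\begin{equation}
m(X_1)\ge2(1-L^2)-(1-L^2)^{-1/2}>0.84>5/6 .
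\end{equation}
We fix an $\iota_0$-invariant compact set $G\subset X_1$ with $m(G)=5/6+2c_0$, $c_0>0$, and a compact neighbourhood $G'\subset X_1$ of $G$. On $X_1$ we put
\[
H=\partial_IP_0/\partial_\phi P_0,\qquad W=\Omega_0'(P_0)\,\partial_\phi P_0 .
\]
Primes on $H$ denote derivatives in $\phi$, and $x+\chi$ stands for $(\phi+\chi,I)$.

\begin{lemma}\label{lem:nondeg}
Let $x_\pm\in X_1$ and $|\lambda|\le1$. If $H'''(x_++\chi)+\lambda H'''(x_-+\lambda\chi)=0$ for all small $\chi$, then $\lambda=-1$ and $W(x_-)=-W(x_+)$.
\end{lemma}

\begin{proof}
From \eqref{eq:single} and \eqref{eq:kepler},
\[
\partial_\phi v'=\frac{\mathsf bA\cos\psi}{1+\zeta\sin\psi},\qquad
2vH=\frac{(\mathsf aA-\mathsf bv\sin\psi)(1+\zeta\sin\psi)}{\mathsf bA^2\cos\psi}+\frac{d\zeta}{dv}\cos\psi .
\]
As $|\zeta|<1$, equation \eqref{eq:kepler} defines an analytic diffeomorphism of $\R$. So $H$ extends to a $2\pi$-periodic meromorphic function of $\phi$ near $\R$. Since $v\ne\mathsf a$, its real poles are exactly $\pi/2+\pi\Z$. Comparing poles gives $|\lambda|=1$. Then $H(x_++\chi)+H(x_-+\lambda\chi)$ is a periodic polynomial, hence a constant.

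Let $\psi_\pm(\chi)$ be the corresponding collision phases. We have just obtained a non-trivial algebraic relation between $e^{i\psi_+}$ and $e^{i\psi_-}$. By \eqref{eq:kepler},
\[
b:=\psi_+-\lambda\psi_-=\zeta_+\cos\psi_+-\lambda\zeta_-\cos\psi_-+\mathrm{const}.
\]
Thus $b$ and $e^{ib}$ lie in a field of transcendence degree one, and by Ax's theorem $b$ is constant. The same formula now gives $\zeta_+=\lambda\zeta_-e^{-ib}$. The function $\zeta(v)$ is monotone and has constant sign, so $v_+=v_-$ and $e^{ib}=\lambda$.

If $\lambda=1$, then $\psi_-=\psi_+$ modulo $2\pi$ and $2H$ is constant, which is false. Hence $\lambda=-1$ and $\psi_-=\pi-\psi_+$ modulo $2\pi$. The two values of $v'$ then agree, while those of $\partial_\phi v'$ are opposite.
\end{proof}

The exceptional case of Lemma \ref{lem:nondeg} does occur. We shall see that it cannot occur twice in a row.

\begin{lemma}\label{lem:irred}
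If $g,\tilde g$ are measurable and $g(I)=\tilde g(P_0(\phi,I))$ almost everywhere, then both are almost everywhere constant.
\end{lemma}

\begin{proof}
We regard $g,\tilde g$ as functions of the speed $\sqrt I$. The hypothesis is symmetric in $g$ and $\tilde g$, because $\iota_0$ exchanges $I$ and $P_0$. Near a non-critical point $(I,P_0)$ are coordinates, so $g$ is constant near the speed of that point. Since $\mathsf av+|\mathsf b|A\ge\min(\mathsf a,|\mathsf b|)>|L|$, every $v\in(|L|,1)$ is such a speed. Hence $g$ and $\tilde g$ are constant on $(|L|,1)$, with the same value because $m(X_1)>0$.

Let $(v,1)$ be the largest interval on which both take this value almost everywhere, and suppose $v>0$. Note that $v\le1/4$. Consider the collision with $\kappa\xi=-|\kappa|A\cos v$ and $\kappa\eta=-|\kappa|A\sin v$. At time $t>0$ before it,
\[
y=vt+|\kappa|A\big(\cos v-\cos(v+t)\big).
\]
The bracket is non-negative for $t\le2\pi-2v$ and is always at least $-v^2/2$. So $y>0$, and this is the first collision of an incoming flight. Moreover $A\sin v>|\kappa|v$, which by \eqref{eq:single} means $v'>v$. Later collisions can only increase the outgoing speed, so almost every nearby flight leaves with speed greater than $v$. Thus $g$, and by symmetry $\tilde g$, take the same constant value near $v$. This contradicts maximality.
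\end{proof}

\subsection{Random phases}

We write $x_t=f^tx=(\phi_t,I_t)$. The \emph{limit chain} is the stationary Markov chain on $X$, with marginal $m$, in which $I_{t+1}=P_0(x_t)$ and $\phi_{t+1}$ is uniform and independent of the past. It is ergodic. Indeed, if $g(x_1)=g(x_0)$ almost surely, then $g$ does not depend on $\phi$, and Lemma \ref{lem:irred} applies.

\begin{lemma}\label{lem:chain}
\begin{enumerate}
\item For bounded measurable $g_0,\dots,g_n$, the integral $\int\prod_tg_t(x_t)\,dm$ converges to its value for the limit chain as $\eps\to0$.
\item For every measurable $B\subset X$ and $\gamma>0$ there is $n_0$ such that, for small $\eps$, the following holds outside a set of measure $\gamma$: in every interval of at least $n_0$ consecutive times containing $0$, the frequency of visits to $B$ is within $\gamma$ of $m(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) All marginals equal $m$, so the $g_t$ may be approximated in $L^1$. By Lemma \ref{lem:noncrit} and induction on $n$, it suffices to prove that $\int g\,e^{ik\phi_n}dm\to0$ for $k\ne0$. Here $g=g_0(x_0)\cdots g_{n-1}(x_{n-1})g_n(I_n)$, with smooth factors, and $g_0,\dots,g_{n-1}$ are compactly supported in the non-critical set. On the support of $g$, the chain rule gives
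\[
|\partial_{\phi_0}\phi_n|\ge cM^n,\qquad |\partial_{\phi_0}^2\phi_n|\le CM^{2n-1},\qquad |\partial_{\phi_0}g|\le CM^{n-1}.
\]
One integration by parts in $\phi_0$ gives the bound $O(1/M)$.

(2) Let $F_n=|n^{-1}\sum_{t<n}1_B(x_t)-m(B)|$. By (1) and the ergodicity of the chain, we can choose $n$ so that $\int F_n\,dm\le\gamma^2/4$ for small $\eps$. By the maximal ergodic inequality, outside a set of measure $\gamma$ the average of $F_n(x_t)$ over every interval containing $0$ is at most $\gamma/2$. Take $n_0\ge2n/\gamma$.
\end{proof}

\section{Growth of derivatives and cancellations}\label{sec:canc}

\subsection{The deficit}

Let $w_t=w(x_t)$. For integers $a\le b$ we define
\[
\ell(a,b)=\sum_{t=a}^{b-1}(1+2w_t+2w_{t+1}),\qquad d(a,b)=\log_M\|Df^{b-a}(x_a)\| .
\]
The \emph{deficit} and its mean are
\[
D(a,b)=\ell(a,b)-d(a,b),\qquad e_n=\frac1n\int D(0,n)\,dm .
\]
By \eqref{eq:bounds}, $\sum_{t=a}^bw_t\le D(a,b)\le\ell(a,b)$ for $a<b$. For $a\le b\le a'$,
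\begin{equation}\label{eq:super}
D(a,a')=D(a,b)+D(b,a')+k,\qquad 0\le k\le2\min\{d(a,b),d(b,a')\},
\end{equation}
where $k=d(a,b)+d(b,a')-d(a,a')$ is the \emph{cancellation} at $b$.

Fix a base time $b$, and let $E_t$ be a unit vector most contracted by $Df^{t-b}(x_b)$. If $B\in SL_2(\R)$ has most contracted unit vector $E$, then $|Bu|\ge\|B\|\,|u\wedge E|$ for every $u$. Hence $\|B\|\|B'\|\,|E\wedge E'|\le\|B'B^{-1}\|$ for any two such matrices. This gives
\begin{equation}\label{eq:angles}
|E_a\wedge E_{a'}|\le M^{-k},\qquad |E_{b+n}\wedge E_{a'}|\le M^{2D(b,a')-2n}\quad(0<n\le a'-b),
\end{equation}
and the analogue of the second inequality in the past. Finally, let
\[
\Lambda_N(\delta)=\{x:\ D(0,n)\le\delta n\ \text{ for }1\le n\le N\},\qquad N\le\infty .
\]

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item For fixed $n$, $e_n\to0$ as $\eps\to0$.
\item For even $N$, $m(X\setminus\Lambda_N(\delta))\le4e_N/\delta$.
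\item If $x\in\iota\Lambda_N(\delta)$, then $D(-n,0)\le2\delta n$ for $1\le n\le N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $x_0,\dots,x_n$ lie in a fixed compact non-critical set, then $D(0,n)=O(1/\log M)$. Elsewhere use $D\le\ell$ and Lemmas \ref{lem:cost} and \ref{lem:noncrit}.

(2) Proceeding from the left, cover the times $t\in[0,N/2)$ with $x_t\notin\Lambda_{N/2}(\delta)$ by disjoint intervals $[a,b)\subset[0,N)$ with $D(a,b)>\delta(b-a)$. By \eqref{eq:super} there are at most $D(0,N)/\delta$ such times. So $m(X\setminus\Lambda_{N/2}(\delta))\le2e_N/\delta$. On $\Lambda_{N/2}(\delta)\setminus\Lambda_N(\delta)$ we have $D(0,N)>\delta N/2$, and Markov's inequality applies.

(3) Since $f^{-n}=\iota f^n\iota$, the number $D(-n,0)$ at $x$ differs from $D(0,n)$ at $\iota x$ by at most $w_0+w_{-n}\le\delta n$.
\end{proof}

\subsection{Slopes}

Let $u$ be $\partial_\phi$ or $\partial_I$, let $J$ be the rotation by $\pi/2$, and put $B_t=Df^t(x)$, $F_t=Df(x_t)$ and $u_t=B_tu$. Define
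\[
\Delta(a,b)=\ell(a,b)-\log_M\frac{|u_b|}{|u_a|},\qquad \sigma_t=\frac{\langle B_tJu,u_t\rangle}{\langle u_t,u_t\rangle}.
\]
The quantity $\Delta$ is additive, and $\Delta(a,b)\ge\sum_{t=a}^bw_t$ for $a<b$. The vector $B_t(Ju-\sigma_tu)$ is orthogonal to $u_t$, so it equals $\det B_t\cdot Ju_t/\langle u_t,u_t\rangle$. Consequently
\begin{gather}
|B_t(Ju-\sigma_tu)|=|u_t|^{-1},\qquad
\sigma_{t+1}-\sigma_t=\det B_t\,\frac{\langle F_tJu_t,u_{t+1}\rangle}{\langle u_t,u_t\rangle\langle u_{t+1},u_{t+1}\rangle},\label{eq:slope}\\
|\sigma_{t+1}-\sigma_t|\le M^{\Delta(t,t+1)}|u_t|^{-2}.\label{eq:incr}
\end{gather}
We extend $\langle\cdot,\cdot\rangle$ bilinearly to $\C^2$, and mark with a tilde the quantities attached to a second, possibly complex, initial point. We shall use the distortion estimate
\begin{equation}\label{eq:dist}
\sum_{i<j}|\tilde x_i-x_i|\,M^{\Delta(i,j)}\le\gamma\le\tfrac1{100}\quad\Longrightarrow\quad|\tilde u_j-u_j|\le2\gamma|u_j| .
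\end{equation}
It follows by induction from \eqref{eq:bounds} and the identity
\[
\tilde u_j-u_j=\sum_{i<j}F_{j-1}\cdots F_{i+1}(\tilde F_i-F_i)\tilde u_i .
\]
Under the hypothesis of \eqref{eq:dist}, $\tilde\sigma_j-\tilde\sigma_{j-1}$ is holomorphic, and is at most twice the bound \eqref{eq:incr} computed at $x$.

All this also applies to the \emph{reversed orbit} $x^-_0=x$, $x_t^-=\iota x_{-t}$ $(t\ge1)$. Its first step is $TR$, its later steps are $f$, and its costs are $w_{-t}$. The only difference is that $\det B_t^-=-1$ for $t\ge1$.

Fix $\delta_1=10^{-3}$. Given $n$, an index $0<t<n$ is \emph{good} if
\[
\Delta(j,t)\le\delta_1(t-j)\quad(0\le j<t),\qquad \Delta(t,j)\le\delta_1(j-t)\quad(t<j\le n).
\]
By the covering argument of Lemma \ref{lem:basic}(2), which is Pliss's lemma, at most $2\Delta(0,n)/\delta_1$ indices are not good. For a good index, \eqref{eq:incr} gives
\begin{equation}\label{eq:tail}
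|\sigma_n-\sigma_{t+1}|\le M^{-1.9}|u_t|^{-2}.
\end{equation}

\begin{lemma}\label{lem:local}
There is $\varrho>0$ with the following property, for the direct and for the reversed orbit. Let $t$ be good, let $x_t\in G'$, and let $\omega$ be the $\phi$-component of $u_t$. Then at the points $\tilde x=x+\chi\omega^{-1}u$, $|\chi|\le\varrho$,
\[
|\tilde u_t|=(1+o(1))|\omega|,\qquad \frac{d^3}{d\chi^3}\big(\omega^2\tilde\sigma_{t+1}\big)=\det B_t\cdot H'''(x_t+\chi)+o(1).
\]
Moreover the $\phi$-component of $u_{t+1}$ is $M\omega(W(x_t)+o(1))$.
\end{lemma}

\begin{proof}
The $I$-component of $u_t$ is at most $M^{w_{t-1}}|u_{t-1}|\le M^{2\delta_1-1}|u_t|$. So $u_t=\omega(1,o(1))$.

For $j<t$, let $\tilde x=x+qu$ with complex $|q|\le R_j:=M^{0.9(t-j)}/|u_t|$. By induction on $i\le j$, using $d\tilde x_i/dq=\tilde u_i$ and \eqref{eq:dist},
\[
|\tilde x_i-x_i|\le2|u_i|R_j\le2M^{-0.099(t-i)},\qquad|\tilde u_{i+1}-u_{i+1}|=o(1)|u_{i+1}| .
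\]
Since $|u_t|/|u_j|\le M^{\ell(j,t)}\le M^{(1+4\delta_1)(t-j)}$, on this disc
\[
|\omega^2(\tilde\sigma_{j+1}-\tilde\sigma_j)|\le2M^{(2+9\delta_1)(t-j)}.
\]
By Cauchy's estimate, the third derivative of this function in $\chi$ is $O(M^{-0.6(t-j)})$ for $|\chi|\le1$. The sum over $j<t$ is $o(1)$, and $\sigma_0=0$.

The case $j=t-1$ shows that $\tilde u_t=\omega(1+o(1),o(1))$ and $\tilde x_t=x_t+\chi+o(1)$ for complex $|\chi|\le2\varrho$. We choose $\varrho$ so that $S\to S_0$ and $|W|\ge c$ on the complex $3\varrho$-neighbourhood of $G'$. There
\begin{equation}\label{eq:Df}
Df=M\left[\Omega_0'(P_0)\begin{pmatrix}\partial_\phi P_0&\partial_IP_0\\0&0\end{pmatrix}+o(1)\right].
\end{equation}
So \eqref{eq:slope} gives $\omega^2(\tilde\sigma_{t+1}-\tilde\sigma_t)=\det B_t\cdot H(x_t+\chi)+o(1)$. Cauchy's estimate allows us to differentiate three times. The last claim also follows from \eqref{eq:Df}.
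\end{proof}

\subsection{Cancellations are rare}

For $n$ a positive multiple of $4$, let $\mathcal C_n$ be the set of points $x$ such that, with base time $0$,
\[
D(-n,0)\le\delta_0n,\qquad D(0,n)\le\delta_0n,\qquad|E_{-n}\wedge E_n|\le M^{-n},
\]
and whose orbit visits $G$ with frequency at least $5/6+c_0$ in each of the intervals $[-n/4,0]$ and $[0,n/4]$. The following is the analogue of the cancellation estimate of \cite{OA}, from which we take the idea of matching scales.

\begin{prop}\label{prop:canc}
If $\delta_0>0$ is small enough, then $m(\mathcal C_n)\le Ce^{-cn}$ for all $n$ and all small $\eps$.
\end{prop}

\begin{proof}
We may assume that $n$ is large. Superscripts $\pm$ refer to the direct and the reversed orbit.

\emph{Step 1: reduction to a line.} For $x\in\mathcal C_n$, one of the vectors $u\in\{\partial_\phi,\partial_I\}$ satisfies $|u\wedge E_{\pm n}|\ge1/2$. Then $\Delta^\pm(0,n)\le3\delta_0n$. By \eqref{eq:slope}, $|(Ju-\sigma_n^\pm u)\wedge E_{\pm n}|\le M^{-1.9n}$, whence
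\begin{equation}\label{eq:agree}
|\sigma_n^+-\sigma_n^-|\le8M^{-n}.
\end{equation}
Fix $u$, a line parallel to $u$, and the two sets of good indices. Let $Y$ be the set of points of $\mathcal C_n$ on this line having these data. We shall prove that $|Y|\le Ce^{-2cn}$, with $c$ independent of $\delta_0$. On each side at most $6\delta_0n/\delta_1$ indices are not good. So for small $\delta_0$ there are at most $Ce^{cn}$ choices of the two sets, and Fubini's theorem gives the proposition.

\emph{Step 2: matching.} Fix $x\in Y$ and put $n'=n/4$. On either side, call $t\in[1,n'-1]$ \emph{excellent} if $t$ and $t+1$ are good and $x_t^\pm,x^\pm_{t+1}\in G'$. Recall that $\iota G\subset G'$. For small $\delta_0$, on each side at most $(1/3-c_0)n'$ indices of $[0,n']$ are not excellent.

Let $l^\pm_t=\log_M|u_t^\pm|$. An excellent plus index $t^+$ is \emph{matched} if $|l^+_{t^+}-l^-_{t^-}|\le0.6$ for some excellent minus index $t^-$. The values $l^+_t$ at excellent indices are $0.999$-separated. If two consecutive excellent minus indices differ by $j$, their values differ by at most $1.004j$. So at most $2(j-1)$ unmatched plus values lie between them.

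The two end intervals are treated in the same way, using $l^-_t\ge t-3\delta_0n$ and $l^+_t\le t+4\delta_0n$. The number of unmatched excellent plus indices is therefore at most $2(1/3-c_0)n'+8\delta_0n+1$. For small $\delta_0$, at least $2c_0n'$ indices are matched.

\emph{Step 3: a non-degenerate pair.} For a matched pair put $x_\pm=x^\pm_{t^\pm}$, and let $\omega_\pm$ be the $\phi$-components of $u^\pm_{t^\pm}$. We assume $|\omega_-|\le|\omega_+|$, the other case being symmetric, and set $\lambda=\omega_-/\omega_+$.

Let $\mathcal K$ be the compact set obtained from $G'\times G'\times[-1,1]$ by removing the triples with
\[
\lambda<0\quad\text{and}\quad\lambda W(x_-)/W(x_+)\in(1/2,2).
\]
If our triple $(x_+,x_-,\lambda)$ is not in $\mathcal K$, replace $(t^+,t^-)$ by $(t^++1,t^-+1)$. By Lemma \ref{lem:local} the new ratio lies in $(1/3,3)$, and in particular is positive. So in every case, after exchanging the sides if necessary, we have two good indices with $(x_+,x_-,\lambda)\in\mathcal K$ and $|\lambda|\ge M^{-0.7}$.

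\emph{Step 4: a hole in $Y$.} For $|\chi|\le\varrho$ let
\[
\Psi(\chi)=\omega_+^2\,\big(\sigma^+_{t^++1}-\sigma^-_{t^-+1}\big)\big(x+\chi\omega_+^{-1}u\big).
\]
By Lemma \ref{lem:local},
\[
\Psi'''(\chi)=H'''(x_++\chi)+\lambda H'''(x_-+\lambda\chi)+o(1).
\]
By Lemma \ref{lem:nondeg}, as the triple ranges over $\mathcal K$ the leading terms form a compact family of non-zero analytic functions. So $|\Psi'''|\ge c_1$ on some interval of length $c_1$, where $c_1$ depends only on $G'$. By a third divided difference, the set $\{|\Psi|\le c_2\}$ cannot meet every subinterval of length $c_2$, if $c_2=c_2(c_1)$ is small. Hence $|\Psi|>c_2$ on an interval of length $c_2$.

On the other hand, suppose $x+\chi\omega_+^{-1}u\in Y$. Then $t^\pm$ are good at this point too. Since $|\omega_+|\le M^{n/3}$, \eqref{eq:tail} and \eqref{eq:agree} give
\[
|\Psi(\chi)|\le CM^{-1.9}\lambda^{-2}+8\omega_+^2M^{-n}=o(1).
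\]
Thus the segment of radius $\varrho/|\omega_+|$ about $x$ contains a segment of length $c_2/|\omega_+|$ disjoint from $Y$.

Retaining every third matched index, we obtain at least $c_0n/8$ such radii, with successive ratios at least $M$. Lemma \ref{lem:porous} gives the required bound on $|Y|$.
\end{proof}

\section{Stable and unstable curves}\label{sec:stable}

Let $x^*$ be a non-critical point. Let $U$ be a small ball about it, on a neighbourhood of which $S\to S_0$, $|\partial_\phi P|\ge c$, and $(I,P)$ are coordinates. In this section $u=\partial_\phi$, the constants may depend on $x^*$, and $\delta$ is fixed before $\eps$ is taken small.

\begin{lemma}\label{lem:shadow}
Let $\delta\le\delta_1$ and $x\in U\cap\Lambda_n(\delta)$. Then $|u_t|\ge c\|B_t\|$ and $\Delta(0,t)\le2\delta t$ for $1\le t\le n$. If moreover $\tilde x\in U$ and $|\tilde x_t-x_t|\le M^{-t/2}$ for $1\le t\le n$, then $\tilde x\in\Lambda_n(6\delta)$.
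\end{lemma}

\begin{proof}
By \eqref{eq:angles}, $|E_t\wedge E_{t+1}|\le M^{2\delta(t+1)-2t}$ for $t<n$. So all the $E_t$ are $o(1)$-close to the line of $E_1$. This line is close to $\ker dP_0$ and hence transverse to $u$, which proves the first claim.

For the second, \eqref{eq:bounds} gives $|u_t|,|\tilde u_t|\le CM^{(1+\delta)t}$, and $\|\tilde F_t-F_t\|\le M^{1+w_t-t/2}$ for $t\ge1$. By \eqref{eq:Df}, $|u_1\wedge\tilde u_1|\le CM$ and $|\tilde u_1|\ge2c'|u_1|$ for some $c'>0$. Since $\det F_j=1$,
\[
|u_{j+1}\wedge\tilde u_{j+1}|\le|u_j\wedge\tilde u_j|+|u_{j+1}|\,|\tilde u_j|\,\|\tilde F_j-F_j\| .
\]
Summing, $|u_t\wedge\tilde u_t|\le CM^{(2+2\delta)t-t/4}$.

Suppose inductively that $|\tilde u_t|\ge c'|u_t|$, with $t<n$. Then the lines of $u_t$ and $\tilde u_t$ make an angle at most $M^{-t/5}$. The expansion factors $|u_{t+1}|/|u_t|$ and $|\tilde u_{t+1}|/|\tilde u_t|$ therefore differ by at most $3M^{1+w_t-t/5}$. The first of them is at least $M^{1+w_t-4\delta t}$, so their ratio is within $M^{-t/6}$ of $1$. As $\prod_{t\ge1}(1-M^{-t/6})>1/2$, the induction continues.

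Finally $\tilde w_0=o(1)$, and $\tilde w_t\le2w_t$ for $t\ge1$ by \eqref{eq:wcont}. Hence $\tilde D(0,t)\le D(0,t)+4\sum_{j\le t}w_j+o(1)\le6\delta t$.
\end{proof}

Let $\Sigma_j$ be the square of half-side $j\varrho_*$ centred at $(I(x^*),P_0(x^*))$ in the coordinates $(I,P)$. We choose $\varrho_*>0$ so that $\Sigma_3\subset U$. By the Lipschitz norm of a function we mean the sum of its supremum norm and its Lipschitz constant.

\begin{lemma}\label{lem:fol}
There is a function $\pi^+$ on $\Sigma_2$, with $\pi^+-P\to0$ in Lipschitz norm, having the following property. Let $\delta\le\delta_1/6$, $10\le n<\infty$ and $x\in\Sigma_2\cap\Lambda_n(\delta)$. If $\pi^+(\tilde x)=\pi^+(x)$, then $|\tilde x_t-x_t|\le M^{-t/2}$ for $1\le t\le n+1$.
\end{lemma}

\begin{proof}
Let $t\ge1$ and $x\in U\cap\Lambda_{t+1}(\delta_1)$. For complex $\tilde x$ with $|\tilde x-x|\le M^{-1.1t}$ we have $|\tilde x_i-x_i|\le M^{-0.09t}$ for $i\le t$. So \eqref{eq:dist} applies, and $\sigma_{t+1}-\sigma_t$ is holomorphic and bounded by $M^{-1.9t}$ on this ball. Its restriction to $U\cap\Lambda_{t+1}(\delta_1)$ therefore has Lipschitz constant at most $CM^{-0.8t}$. Extend this restriction to a function $g_t$ on $U$ with the same two bounds, and set
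\[
\sigma=\sigma_1+\sum_{t\ge1}g_t,\qquad \mathbf y=\partial_I-\sigma\,\partial_\phi .
\]
Then $\sigma-\partial_IP/\partial_\phi P\to0$ in Lipschitz norm. In the coordinates $(I,P)$, the field $\mathbf y$ thus tends to $\partial_I$ in Lipschitz norm. Define $\pi^+(x)$ as the value of $P$ at the point where the integral curve through $x$ meets $\{I=I(x^*)\}$. By Gronwall's lemma, $\pi^+-P\to0$ in Lipschitz norm.

On $U\cap\Lambda_n(\delta_1)$ we have $|\sigma-\sigma_t|\le2M^{-1.9t}$ for $1\le t\le n$. By \eqref{eq:slope},
\begin{equation}\label{eq:contract}
|B_t\mathbf y|\le|u_t|^{-1}+2M^{-1.9t}|u_t|\le M^{-0.8t}\qquad(1\le t\le n).
\end{equation}
Follow the integral curve from $x\in\Lambda_n(\delta)$. On any initial arc contained in $\Lambda_n(\delta_1)$, \eqref{eq:contract} gives $|\tilde x_t-x_t|\le M^{-0.8t}$ for $1\le t\le n$. The weaker bound $M^{-t/2}$ then holds on a longer arc, which lies in $\Lambda_n(6\delta)\subset\Lambda_n(\delta_1)$ by Lemma \ref{lem:shadow}. So \eqref{eq:contract} holds on the whole curve. Finally, on this curve $|B_{n+1}\mathbf y|\le M^{1+\delta_1n-0.8n}\le M^{-(n+1)/2}$.
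\end{proof}

We recall some facts from entropy theory \cite{Ro}. The \emph{Pinsker algebra} of $f$ is the $\sigma$-algebra of sets $B$ such that the partition $\{B,X\setminus B\}$ has zero entropy under $f$. It is the same for $f$ and $f^{-1}$. It is generated by the tail algebras $\bigcap_n\bigvee_{t\ge n}f^{-t}\mathcal P_k$ of any increasing sequence of finite partitions $\mathcal P_k$ separating points. An automorphism whose Pinsker algebra is trivial is called a \emph{K-automorphism}. It is mixing and, on a non-atomic space, has positive entropy.

Part (1) below plays the role of the bridge estimate of \cite{OA}. Part (2) is Hopf's argument.

\begin{prop}\label{prop:product}
Every non-critical point has an open neighbourhood $\cQ$, independent of $\eps$, such that for fixed $\delta\le\delta_1/6$ and small $\eps$:
\begin{enumerate}
\item for all even $N\ge10$, with $C$ and $o(1)$ independent of $N$,
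\[
m\big(\cQ\setminus(\Lambda_N(\delta)\cup\iota\Lambda_N(\delta))\big)\le Ce_N^2+o(1);
\]
\item $\cQ\cap\Lambda_\infty(\delta)\cap\iota\Lambda_\infty(\delta)$ is contained, modulo a null set, in one atom of the Pinsker algebra.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:fol} also at the non-critical point $\iota_0x^*$, and compose the resulting function with $\iota$, which exchanges $I$ and $P$. We obtain a function $\pi^-$ on $\Sigma_2$ with $\pi^--I\to0$ in Lipschitz norm. Hence $\Pi=(\pi^-,\pi^+)$ is a uniformly bi-Lipschitz chart whose image contains $\Sigma_1$. Take for $\cQ$ a fixed disc about $x^*$ contained in $\Sigma_{1/2}$, so that $\Pi(\cQ)\subset\Sigma_1$.

(1) By Lemma \ref{lem:basic}, the complements of $\Lambda_{10}(\delta)$ and $\iota\Lambda_{10}(\delta)$ have measure $o(1)$. Let $Y^+$ be the image under $\pi^+$ of $\cQ\cap\Lambda_{10}(\delta)\setminus\Lambda_N(\delta)$. Take a point $x$ of the latter set, and let $n<N$ be maximal with $x\in\Lambda_n(\delta)$.

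If $\pi^+(\tilde x)=\pi^+(x)$, then $\tilde x\notin\Lambda_N(\delta/6)$. Otherwise Lemmas \ref{lem:fol} and \ref{lem:shadow}, the second with the two points exchanged, would give $x\in\Lambda_{n+1}(\delta)$. By Fubini's theorem in the chart $\Pi$, and Lemma \ref{lem:basic}(2),
\[
|Y^+|\le C\,m\big(X\setminus\Lambda_N(\delta/6)\big)\le Ce_N/\delta .
\]
The same bound holds for the analogous set $Y^-$. Up to measure $o(1)$, the set in (1) is contained in $\Pi^{-1}(Y^-\times Y^+)$, and the claim follows.

(2) Let $\mathcal P_k$ be partitions into small rectangles. By the Borel--Cantelli lemma, for almost every $x$ the distance from $x_t$ to $\partial\mathcal P_k$ exceeds $t^{-2}$ for large $t$. So every orbit converging exponentially to that of $x$ eventually has the same $\mathcal P_k$-itinerary. It follows that, outside a null set, the indicator of a Pinsker set $B$ takes equal values at points whose forward orbits converge exponentially. The same applies to $\iota B$, which is a Pinsker set because $\iota f\iota=f^{-1}$.

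Now let $Y^+=\pi^+(\cQ\cap\Lambda_\infty(\delta))$ and $Y^-=\pi^-(\cQ\cap\iota\Lambda_\infty(\delta))$. By Lemma \ref{lem:fol}, on $Y^-\times Y^+$ the function $1_B\circ\Pi^{-1}$ agrees almost everywhere with a function of the second coordinate, and also with a function of the first. It is therefore almost everywhere constant.
\end{proof}

\section{Construction of the ergodic component}\label{sec:proof}

We first show that the deficit remains small at all times. The idea is that an interval with a large deficit contains either a cancellation or many times that are bad in both directions. By Proposition \ref{prop:product}(1), the density of the latter is quadratic in the mean deficit.

\begin{prop}\label{prop:deficit}
As $\eps\to0$, $\sup_je_{2^j}\to0$.
\end{prop}

\begin{proof}
Fix $\delta_0\le\delta_1$ as in Proposition \ref{prop:canc}, equal to a power of $1/2$, and put $\delta=\delta_0^2/512$. Fix one set $\cQ$ from Proposition \ref{prop:product}, and put $c_*=\delta m(\cQ)/2$. Let $\gamma>0$ be small. We shall choose a large $n_0$, then powers of two $n_1\ge n_0/\delta$ and $n_2\ge(n_1+1)/\gamma$, and finally $\eps$. Let $N\ge n_2$ be a power of two.

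Along an orbit, call a time $t$ \emph{marked} if one of the following holds:
\begin{enumerate}
\item[(a)] $t$ lies in an interval on which the average of $w$ exceeds $\delta$;
\item[(b)] $t$ lies in an interval of at least $n_0$ times, in which the frequency of $G$ is less than $5/6+c_0$ or that of $\cQ$ is less than $m(\cQ)/2$;
\item[(c)] $|t-b|\le n$ and $x_b\in\mathcal C_n$, for some $b$ and some $n\ge n_0$;
\item[(d)] $x_t\in\cQ\setminus(\Lambda_N(\delta)\cup\iota\Lambda_N(\delta))$.
\end{enumerate}
We bound the four probabilities by the maximal ergodic inequality with Lemma \ref{lem:cost}, by Lemma \ref{lem:chain}(2), by Proposition \ref{prop:canc} and by Proposition \ref{prop:product}(1). For large $n_0$ and small $\eps$ this gives
\begin{equation}\label{eq:marks}
m\{0\text{ is marked}\}\le\gamma+Ce_N^2,
\end{equation}
where $C$ does not depend on $\gamma$ or $N$.

Let $n\ge4n_0$ be a power of two. Suppose that $D(b-n,b)$ and $D(b,b+n)$ are at most $\delta_0n$, and that $[b-n,b+n)$ contains fewer than $n/4$ marked times. By (b) and (c), with base time $b$,
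\begin{equation}\label{eq:transv}
|E_{b-n}\wedge E_{b+n}|>M^{-n}.
\end{equation}
Call a dyadic interval $K=[a,a')$, of length between $n_1$ and $N$, \emph{clean} if it contains fewer than $c_*|K|$ marked times, and \emph{dirty} otherwise.

\emph{Step 1: if $K$ is clean, then $D(a,a')\le\delta_0|K|$.} Since $K$ contains an unmarked time, (a) gives $\sum_{t=a}^{a'}w_t\le2\delta|K|$. So $\ell(i,j)\le j-i+8\delta|K|$ on subintervals.

Every subinterval of length $\delta|K|$ contains an unmarked time. By (b) it contains at least $c_*|K|$ visits to $\cQ$, and one of these is unmarked. By (d) it therefore contains a visit to $\Lambda_N(\delta)\cup\iota\Lambda_N(\delta)$.

Let $b$ be the first time in $K$ with $x_b\in\Lambda_N(\delta)$, or $b=a'$ if there is none. Then $D(b,a')\le\delta|K|$. There is a time $b'\in[b-\delta|K|,b]$ such that either $b'=a$, or $b'>a$ and $x_{b'}\in\iota\Lambda_N(\delta)$. By Lemma \ref{lem:basic}(3),
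\[
D(a,b)\le D(a,b')+2\ell(b',b)\le20\delta|K| .
\]

It remains to bound the cancellation $k$ at $b$. Put $n=\delta_0|K|/16$, so that $20\delta|K|\le\delta_0n$. If $b$ is within $n$ of an endpoint, then $k\le2n+16\delta|K|$ by \eqref{eq:super}. Otherwise \eqref{eq:transv} applies. By \eqref{eq:angles}, both $|E_{b+n}\wedge E_{a'}|$ and $|E_{b-n}\wedge E_a|$ are at most $M^{-1.9n}$. Hence $|E_a\wedge E_{a'}|\ge M^{-n-1}$, and $k\le n+1$. In both cases $D(a,a')\le37\delta|K|+2n\le\delta_0|K|$.

\emph{Step 2: the deficit of $[0,2N)$.} Bisect $[0,2N)$, and continue to bisect clean intervals until their length is $n_2$. By \eqref{eq:super}, $D(0,2N)$ is the sum of the deficits of the final intervals and of the cancellations at the bisection points. There are at most $2N/n_2$ such points. A dirty final interval $K'$ is a maximal dirty interval, and contributes at most $\ell(K')$.

Let $b$ be the midpoint of a bisected interval $K=[a,a')$. Consider the dyadic intervals $[b-n,b)$ and $[b,b+n)$ for $n=|K|/2,|K|/4,\dots,n_1$. Suppose they are clean down to some value $n$. By Step 1 and \eqref{eq:angles},
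\[
|E_{b\pm j}\wedge E_{b\pm2j}|\le M^{-1.9j}\qquad(j=n,2n,\dots,|K|/4).
\]
Together with \eqref{eq:transv} this gives $|E_a\wedge E_{a'}|\ge M^{-n-1}$, so $k\le n+1$.

If all these intervals are clean, then $k\le n_1+1$. Otherwise let $K'$ be a longest dirty one. It is a maximal dirty interval with endpoint $b$. If $K'$ is a half of $K$, then $k\le2\ell(K')$ by \eqref{eq:super}. If not, then $k\le2|K'|+1\le3\ell(K')$.

Each maximal dirty interval is used at most once as a final interval, and at most once for each of its endpoints. These intervals are disjoint, so their total length is at most $\mathcal N/c_*$, where $\mathcal N$ is the number of marked times in $[0,2N)$. Therefore
\[
D(0,2N)\le\sum_{j<2N/n_2}D\big(jn_2,(j+1)n_2\big)+\frac{2N(n_1+1)}{n_2}+\frac{7\mathcal N}{c_*}+28\sum_{t=0}^{2N}w_t .
\]

\emph{Step 3: induction.} Take $\eps$ so small that $e_{n_2}\le\gamma$ and $\int w\,dm\le\gamma$. Integrating the last inequality and using \eqref{eq:marks}, we obtain
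\[
e_{2N}\le C_1(\gamma+e_N^2)\qquad(N=n_2,2n_2,4n_2,\dots),
\]
with $C_1\ge1$ independent of $\gamma$. If $4C_1^2\gamma\le1$, induction gives $e_N\le2C_1\gamma$ for all these $N$. Finally, $e_{2^j}$ is non-decreasing in $j$ by \eqref{eq:super}.
\end{proof}

\begin{theorem}\label{thm:K}
For small $\eps$ there is an $f$-invariant set $X'\subset X$, with $m(X')\to1$ as $\eps\to0$, on which $f$ is a K-automorphism. Its Lyapunov exponents on $X'$ are $\pm(1+o(1))\log(1/\eps)$.
\end{theorem}

\begin{proof}
Fix $\delta=\delta_1/6$. By Proposition \ref{prop:deficit} and Lemma \ref{lem:basic}(2), $m(\Lambda_\infty(\delta))\to1$. Cover the non-critical set by countably many sets $\cQ_i$ from Proposition \ref{prop:product}. For each $i$ and small $\eps$ there is an atom $\mathcal A_i$ of the Pinsker algebra with $m(\cQ_i\setminus\mathcal A_i)\to0$.

From any sequence $\eps\to0$ extract a subsequence along which, for each pair $i,j$, the relation $\mathcal A_i=\mathcal A_j$ is eventually true or eventually false. This divides the indices into classes, and overlapping sets $\cQ_i$ belong to the same class. For almost every $x$, let $g(x)$ be the class of the sets $\cQ_i$ containing $x$.

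Suppose that the limit chain passes from $\cQ_i$ to $\cQ_j$ with positive probability. By Lemma \ref{lem:chain}(1), $f\mathcal A_i$ and $\mathcal A_j$ then meet in positive measure for small $\eps$. They coincide, because $f$ permutes the atoms. Hence there is a map $\Phi$ on classes such that $g(x_1)=\Phi(g(x_0))$ almost surely for the chain.

It follows that $g$ depends only on $I$, and that $\Phi(g(I))=g(P_0(\phi,I))$ almost everywhere. By Lemma \ref{lem:irred} there is only one class. So any finite number of the $\mathcal A_i$ eventually coincide, and the largest atom $X'$ has measure tending to $1$. An atom of measure greater than $1/2$ is invariant, and the restriction of $f$ to it has trivial Pinsker algebra.

The top Lyapunov exponent $\lambda_+$ exists almost everywhere, since $w$ is integrable, and it is constant on $X'$. By Proposition \ref{prop:deficit}, $\int\lambda_+dm=(1+o(1))\log M$. By \eqref{eq:bounds}, $\int_B\lambda_+dm\le(m(B)+\int w\,dm)\log M$ for every invariant set $B$. Applying this to $X'$ and to its complement gives the last claim.
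\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal E_h$ be the union of the trajectories through $X'$, at both ends of the channel. The first return map to one end is $f^2$. On $X'$ it is ergodic and has positive entropy. So the flow on $\mathcal E_h$ is ergodic, and its entropy is positive by Abramov's formula. The billiard map is a return map of this flow, hence is ergodic too.

The end zones have relative volume $O(\eps)$. The rest of the energy surface is swept out by the flights in $X$, which cross it in a time comparable to $M/\sqrt I$. Since $1/\sqrt I$ is integrable and $m(X')\to1$, we obtain $\mu_h(\mathcal E_h)\to1$.

It remains to measure the set of collisions. In units of the flux $m$, the total collision measure converges to that of the limit system. In the limit system $v$ decreases strictly at each collision. So, by Poincar\'e recurrence, almost every collision has only finitely many predecessors, and lies on the trajectory of a regular point.

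Given $\gamma>0$, there is thus a compact set $B$ of regular points of $S_0$ whose trajectories carry all but $\gamma$ of the collision measure. The number of collisions is bounded on $B$ and is unchanged for small $\eps$. Since $m(B\setminus X')\to0$, claim (3) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:islands}]
Consider the flights that hit the wall perpendicularly, parametrised by the value of $\xi$ at the collision. For $\eps=\xi=0$ we have $v=v'=\sqrt{1-L^2}>|L|$. So for small $\eps$ and $\xi$ these flights are regular, depend analytically on $(\eps,\xi)$, and satisfy $S(\phi,I)=(-\phi,I)$. By the formula for $\partial_\phi v'$ in Lemma \ref{lem:nondeg}, $\partial_\phi P_0$ has a simple zero at $\xi=0$ along this family.

Fix a Diophantine number $\vartheta$. The condition $\operatorname{tr}Df=2\cos2\pi\vartheta$ reads
\[
\Omega'(P)\,\partial_\phi P+\eps\,(\partial_\phi Q+\partial_IP-2\cos2\pi\vartheta)=0 .
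\]
By the implicit function theorem it has a continuous solution $\xi(\eps)$ with $\xi(0)=0$. The corresponding point is fixed by $f$ if and only if $M\Omega(I)-2\phi\in2\pi\Z$. This quantity is continuous in $\eps>0$ and tends to infinity, so the condition holds along a sequence $\eps_j\to0$.

By R\"ussmann's theorem \cite{Ru}, an elliptic fixed point of a real-analytic area-preserving map with Diophantine rotation number is stable. Our fixed point therefore has invariant neighbourhoods of arbitrarily small positive measure.
\end{proof}

\section{Conclusions and final remarks}\label{sec:concl}

With a strong centrifugal term and at low energy, Boltzmann's system behaves as he predicted for all initial conditions outside a set of small measure. Theorem \ref{thm:islands} shows that exact ergodicity cannot hold on a whole interval $(h_0,h_1)$. This parallels the elliptic islands found by Duarte \cite{Du} for the standard map at large parameters.

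We have not decided whether there is an energy at which $\mu_h(\mathcal E_h)=1$, so the question of \cite{PTZ} remains open in its strict form. Our argument gives no rate for the convergence $\mu_h(\mathcal E_h)\to1$ and no explicit threshold for $h$.

Some lower bound on $|\beta|$ is necessary: if $|\beta|<\alpha L/2$, trajectories of low energy have no collisions at all. We used the stronger assumption $|\beta|\ge2\alpha L$ only in the analysis of the limit system, to ensure that most passages through the end zone consist of one collision and to prove Lemma \ref{lem:irred}. We expect Theorem \ref{thm:main} to hold whenever $|\beta|>\alpha L/2$. A proof would require extending Lemmas \ref{lem:nondeg} and \ref{lem:irred} to passages with many collisions.

\appendix

\section{Sets that are porous at many scales}\label{sec:app}

The following lemma is a quantitative form of the fact that mean porous sets are small \cite{KR}. Its proof uses a well-known duality argument of Bojarski \cite{Bj}.

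\begin{lemma}\label{lem:porous}
Let $0<c<1$, and let $Y\subset[0,2\pi]$ be measurable. Suppose that every $q\in Y$ admits radii $1\ge r_1>\dots>r_k$, with $r_{i+1}<cr_i/8$, such that each interval $[q-r_i,q+r_i]$ contains an interval of length $cr_i$ disjoint from $Y$. Then $|Y|\le Ce^{-c'k}$, where $C$ and $c'>0$ depend only on $c$.
\end{lemma}

\begin{proof}
Let $\mathcal W$ be the family of those maximal dyadic intervals $K$ satisfying $\operatorname{dist}(K,Y)\ge|K|$ which lie in $[-2,2\pi+2]$. These intervals are disjoint. The midpoint of the $i$-th hole near $q$ is at distance between $cr_i/2$ and $r_i$ from $Y$. So it lies in some $K\in\mathcal W$ with $cr_i/8<|K|\le r_i$. Then $q$ belongs to the concentric dilate $\lambda K$, where $\lambda=17/c$. Different radii give different intervals, so
\[
F:=\sum_{K\in\mathcal W}1_{\lambda K}\ge k\qquad\text{on }Y.
\]
Let $p\ge2$, let $p'$ be its conjugate exponent, and let $\mathcal M$ be the Hardy--Littlewood maximal operator, whose norm on $L^{p'}$ is at most $Cp$. For $g\ge0$,
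\[
\int Fg\le\lambda\sum_K|K|\inf_K\mathcal Mg\le\lambda\int_{-2}^{2\pi+2}\mathcal Mg\le C\lambda p\,\|g\|_{p'} .
\]
Hence $\|F\|_p\le C\lambda p$, and $|Y|\le(C\lambda p/k)^p$. For large $k$, take $p=k/(eC\lambda)$.
\end{proof}

\end{document}
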